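\documentclass[twocolumn,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\s}{\sigma}
\newcommand{\vs}{\vec{\sigma}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{Multiple scattering of intense light from single-atom responses:\\
error bounds independent of the number of atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N$ two-level atoms which are driven by a laser of arbitrary intensity and coupled by the dipole-dipole interaction. The scattered light is known to have a formal expansion in single-atom responses to classical probe fields. We prove that, once the mean fields are resummed, this expansion at order $K$ gives the atomic dipoles and the inelastic spectrum per atom with an error of at most $(C_0\ve)^{K+1}(2K)!$. Here $C_0$ is a numerical constant and $\ve\le1/44$ is the spectral norm of the coupling matrix, in units of the dipole decay rate. The bound includes recurrent scattering and is the same for all atom numbers, Rabi frequencies and directions of observation. For a random cloud of optical thickness $b\le1$ we show that $\ve^2\lesssim b\ln N$, whereas criteria based on the absolute values of the couplings require $b\lesssim1/N$.
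\end{abstract}

\maketitle

\section{Introduction}

Light that is scattered several times in a cloud of cold atoms interferes constructively in the backward direction. This coherent backscattering (CBS) weakens when the laser saturates the atomic transition \cite{chaneliere,balik}. A saturated atom responds nonlinearly and emits a fluctuating field, so that the theory of this regime is a quantum many-body problem, with a master equation of dimension $4^N$ for $N$ atoms.

The pump-probe approach \cite{wellens10} assembles the signal from the responses of single atoms to classical fields instead. It agrees with the master equation for double scattering \cite{shatokhin10} and, as Shatokhin and Wellens showed, for non-recurrent triple scattering by three atoms \cite{sw}. Vector light was included in Ref.~\cite{ketterer}. Binninger {\it et al.}~\cite{binninger} then obtained a single-atom representation for any $N$ and any order in the couplings, and summed the ladder and crossed diagrams into transport equations.

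These results identify the terms of a series, but do not bound the difference between a sum of such terms and the exact solution. The difficulty is that the coupling $T_{ij}$ between two atoms decays only as their inverse distance. In a cloud of resonant optical thickness $b$, the sum $\sum_j|T_{ij}|$ is of order $\sqrt{bN}$ linewidths. Rigorous perturbative results for open spin systems, on lattices \cite{crawford} and recently for thermalizing dynamics with all-to-all couplings \cite{bergamaschi,bertoni}, rest on the smallness of such sums. Here, this would mean $b\lesssim1/N$. Truncated cumulant hierarchies, the usual alternative to diagrams, need not improve with the order of truncation \cite{fowler,kerber}.

In this paper, we bound the error of the single-atom expansion at every order, uniformly in $N$ and in the laser intensity. The small parameter is the spectral norm of the matrix $T$, which takes the cancellation of propagation phases into account. The bound holds for each atomic configuration, and no class of scattering paths is discarded. Its proof rests on a relaxation estimate for the full master equation under the same condition on the spectral norm. Conditions of this type are known for classical Ising models \cite{bauerschmidt,eldan}, but we are not aware of one for driven, dissipative quantum spins.

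Section~\ref{sec:model} specifies the model. In Sec.~\ref{sec:exp} we set up the expansion and state our results, which are derived in Sec.~\ref{sec:der}. Section~\ref{sec:appl} treats the lowest orders and random clouds, and Sec.~\ref{sec:concl} concludes. Technical estimates are proven in the appendices.

\section{Model}
\label{sec:model}

\subsection{Master equation}

In the frame of the laser, an atomic operator $X$ evolves into $X_t=e^{Lt}X$, where \cite{lehmberg,sw}
\begin{align}
L&=\sum_jL_j+\sum_{i\ne j}\sum_{s=\pm}T^s_{ij}A_i^sB_j^s,\label{meq}\\
L_jX&=-i\Big[\delta_j\s_j^+\s_j^-+\frac{\Omega_j}{2}\s_j^++\frac{\Omega_j^*}{2}\s_j^-,X\Big]\nonumber\\
&\quad+\gamma\big(\s_j^+[X,\s_j^-]+[\s_j^+,X]\s_j^-\big).
\end{align}
The detunings $\delta_j$ and the Rabi frequencies $\Omega_j$ are arbitrary, and $2\gamma$ is the decay rate of the excited state. We have written $T^+_{ij}=T_{ij}$ and $T^-_{ij}=T_{ij}^*$. Emission and absorption of a field amplitude are described by
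\begin{equation}
\begin{aligned}
A^+X&=\s^+X,& B^+X&=[X,\s^-],\\
A^-X&=X\s^-,& B^-X&=[\s^+,X].
\end{aligned}
\end{equation}
For distant atoms with dipoles along $\hat{\bf d}$, and laser wave number $k_L$,
\begin{equation}
T_{ij}=\frac{3i\gamma}{2}\big[1-(\hat{\bf d}\cdot\hat{\bf r}_{ij})^2\big]\frac{e^{-ik_Lr_{ij}}}{k_Lr_{ij}}.
\label{dip}
\end{equation}
This form is needed only in Sec.~\ref{sec:cloud}. Elsewhere, $T$ is any complex matrix with zero diagonal whose largest singular value $\|T\|$ satisfies
\begin{equation}
\ve\equiv\|T\|/\gamma\le1/44.
\label{cond}
\end{equation}
The matrix of decay rates, $\Gamma=2\gamma+T+T^\dagger$, is then positive, so that $L$ has Lindblad form.

We use Cartesian Pauli matrices, with $\s^\pm=\vec e^{\,\pm}\cdot\vs$ and $\vec e^{\,\pm}=(1,\pm i,0)/2$. Dot products involve no complex conjugation. The optical Bloch equations read $L_j\vs_j=M_j\vs_j+\vec\ell$, with $\vec\ell=(0,0,-2\gamma)$. The real matrix $M_j$ has the symmetric part $-\gamma\,{\rm diag}(1,1,2)$. For every drive, therefore,
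\begin{equation}
\|e^{M_jt}\|\le e^{-\gamma t},\qquad t\ge0.
\label{bloch}
\end{equation}
Throughout, $C$ denotes numerical constants, which may change from line to line but depend on no parameter of the problem.

\subsection{Scattered spectrum}

With $\la\ldots\ra$ the steady-state average, the mean dipoles and their correlation matrix are
\begin{equation}
m_j=\la\s_j^-\ra,\quad S_{ij}(\tau)=\la\s_i^+(\tau)\s_j^-(0)\ra-m_i^*m_j,
\end{equation}
where $\tau\ge0$. The elastic intensity and the inelastic spectrum per atom in the direction ${\bf k}$ are
\begin{subequations}
\label{signal}
\begin{align}
I_{\rm el}({\bf k})&=\Big|\sum_jv_jm_j\Big|^2,\\
I_{\rm inel}({\bf k},\nu)&=\frac1\pi\,{\rm Re}\int_0^\infty\! d\tau\,e^{-i\nu\tau}\,v^\dagger S(\tau)v,
\end{align}
\end{subequations}
with the unit vector $v_j=e^{-i{\bf k}\cdot{\bf r}_j}/\sqrt N$. An estimate for $S(\tau)$ in the spectral norm thus covers all directions at once, including exact backscattering.

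\section{Diagrammatic representation}
\label{sec:exp}

We first cast the formal expansion of Refs.~\cite{sw,binninger} into the form of a linked-cluster expansion with single-site cumulants \cite{wortis,metzner}. The new statements follow in Sec.~\ref{sec:main}.

\subsection{Single-atom building blocks}

Consider an isolated atom $j$ in its steady state $\rho_j$. For insertions $O_1,\ldots,O_r\in\{A^\pm,B^\pm\}$ at times $t_1<\ldots<t_r$, define the moment
\begin{equation}
{\rm Tr}\big[\rho_jO_1e^{L_j(t_2-t_1)}O_2\cdots e^{L_j(t_r-t_{r-1})}O_r\openone\big].
\label{mom}
\end{equation}
The building blocks are the cumulants of these moments. That is, each moment is the sum, over all partitions of its insertions into groups, of the product of the corresponding blocks.

The laser enters $L_j$ as $(i/2)(\Omega_j^*B^+-\Omega_jB^-)$, so inserting $B^\pm$ amounts to differentiating with respect to a classical probe field. The insertions $A^\pm$ produce normally ordered dipole operators. Every block is hence the response of a connected dipole correlation function to classical probes. The circles of Ref.~\cite{sw} are the blocks with one $A$, and its boxes those with one $A^+$ and one $A^-$.

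By Eq.~(\ref{bloch}), a block decays exponentially when its times are spread apart. Since $B^\pm\openone=0$, it vanishes if its latest insertion is a $B$.

\subsection{Self-consistent combination of building blocks}
\label{sec:comb}

We expand the evolution from the remote past in powers of $T$. For fixed $N$ this gives the Taylor series of the steady state, because the spectral gap of the uncoupled atoms persists at sufficiently weak coupling. Each factor $T^s_{ij}A^s_iB^s_j$ is drawn as a line from atom $i$ to atom $j$, with both ends at the same time. The observable supplies external ends: $A_j^-$ at time $0$ for $m_j$, and in addition $A_i^+$ at time $\tau$ for $S_{ij}(\tau)$.

Every term factorizes into moments (\ref{mom}), which we decompose into blocks. A diagram of order $k$ thus consists of $k$ numbered lines and a grouping of all ends into blocks. Its value is $1/k!$ times the product of couplings and blocks, integrated over the times of the lines and summed over their signs and atoms. Different blocks may belong to the same atom, so recurrent scattering is included.

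A part of a diagram that has no external end and sends no line to the rest vanishes. Indeed, the latest line ending in this part is the latest insertion of one of its blocks. In particular, $m_j$ and $S_{ij}$ are sums of connected diagrams.

A part without external ends which is attached by a single line is called a tadpole. By the preceding remark, it must emit this line. The sum of all tadpoles arriving at atom $j$ is then the static probe $\sum_{i,s}T^s_{ij}\la\s_i^s\ra B^s_j$. Attaching any number of such probes to a block shifts its Rabi frequency to the local value
\begin{equation}
\Lambda_j=\Omega_j+2i(T^\dagger m)_j.
\label{local}
\end{equation}
Thus, as formal power series, $m$ and $S$ are the sums of all connected diagrams without tadpoles, with the blocks evaluated at $\Lambda$. Expanding at fixed $\Lambda$ is analogous to Plefka's expansion for spin glasses \cite{plefka}. We denote by $m^{[K]}(\Lambda)$ and $S^{[K]}(\tau;\Lambda)$ the sums of these diagrams with at most $K$ lines.

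\subsection{Accuracy of the expansion}
\label{sec:main}

There is a numerical constant $C_0$ such that, with
\begin{equation}
E_K=(C_0\ve)^{K+1}(2K)!,\qquad K_*=\frac{1}{2e\sqrt{C_0\ve}},
\end{equation}
the following statements hold under condition (\ref{cond}), for all $N$, $\Omega_j$, $\delta_j$ and $K\ge0$.

(A) The steady state is unique, and all nonzero eigenvalues of $L$ have real part at most $-\kappa$, where
\begin{equation}
\kappa=\gamma(1-22\ve)\ge\gamma/2.
\end{equation}

(B) The exact solution of the master equation obeys
\begin{subequations}
\label{main}
\begin{align}
\max_j\big|m_j-m_j^{[K]}(\Lambda)\big|&\le E_K,\label{maina}\\
\big\|S(\tau)-S^{[K]}(\tau;\Lambda)\big\|&\le E_K\,e^{-\gamma\tau/2}.\label{mainb}
\end{align}
\end{subequations}
The error of $I_{\rm inel}({\bf k},\nu)$ is therefore at most $E_K/\gamma$ for all ${\bf k}$ and $\nu$. This is our main result.

(C) The local fields can themselves be found from single-atom responses. The closed system of $N$ equations
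\begin{equation}
\tilde\Lambda=\Omega+2iT^\dagger m^{[K]}(\tilde\Lambda)
\label{closed}
\end{equation}
has a solution, and every solution satisfies
\begin{equation}
\frac1N\sum_j\big|m_j-m_j^{[K]}(\tilde\Lambda)\big|^2\le(2E_K)^2.
\label{rms}
\end{equation}
If $K\le K_*$, it also satisfies
\begin{equation}
\big\|S(\tau)-S^{[K]}(\tau;\tilde\Lambda)\big\|\le(1+C\ve\sqrt N)E_Ke^{-\gamma\tau/2}.
\label{closedS}
\end{equation}

For $K\le K_*$, the inequality $(2K)!\le(2K_*)^{2K}$ gives
\begin{equation}
E_K\le C_0\ve\,e^{-2K}.
\label{geom}
\end{equation}
At the largest such $K$, the error $E_K$ is exponentially small in $\ve^{-1/2}$.

\section{Derivation from the master equation}
\label{sec:der}

The correlations of $n$ atoms are coupled to those of $n+1$ atoms, so that their equations of motion alone yield no closed estimate. We therefore first bound the exact correlations by a non-perturbative argument. These bounds then control the remainder of the perturbative solution.

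\subsection{Relaxation and fluctuations}

For each atom $j$, any operator can be written as $X=X_0+\sum_{a=1}^3\s_j^a\,\partial_j^aX$, where $X_0$ and $\partial_j^aX$ act only on the other atoms. Let $\partial_j^0$ be the identity map. For $\alpha\in\{0,1,2,3\}^N$, put $\partial_\alpha=\prod_j\partial_j^{\alpha_j}$, and define
\begin{equation}
\cD(X)=\sum_{\alpha\ne0}(\partial_\alpha X)^\dagger\,\partial_\alpha X.
\end{equation}
This positive operator vanishes only if $X$ is a multiple of the identity. In Appendix~\ref{app:relax} we prove that
\begin{equation}
\cD(X_t)\le e^{-2\kappa t}\,e^{Lt}\cD(X),
\label{grad}
\end{equation}
and deduce statement (A) together with
\begin{align}
\|X_t-\la X\ra\|_\rho&\le4e^{-\kappa t}\la\cD(X)\ra^{1/2},\label{poinc}\\
\|m(\Omega)-m(\Omega')\|_2&\le(2\sqrt3/\gamma)\,\|\Omega-\Omega'\|_2.\label{lip}
\end{align}
Here $\|X\|_\rho=\la X^\dagger X\ra^{1/2}$, $\|\cdot\|_2$ is the Euclidean norm, and $m(\Omega)$ is the vector of exact dipoles for the drive $\Omega$.

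\subsection{Bounds on the exact correlations}

With commuting variables $\vec x_j$ and a unit vector $v$, we introduce the formal power series
\begin{align}
\Pi(x)&=\prod_j(1+\vec x_j\cdot\vs_j),\qquad Z(x)=\la\Pi(x)\ra,\nonumber\\
F&=\ln Z,\qquad H(\tau)=\la(e^{L\tau}\Pi)\,\delta\s_v\ra/Z,
\end{align}
where $\delta\s_v=\sum_jv_j(\s_j^--m_j)$. Neither $F$ nor $H$ has a constant term. We write $F=\sum_{n\ge1}F_n\cdot x^{\otimes n}$, and likewise for $H$. The coefficients are symmetric tensors with $n$ legs, each carrying an atomic and a Cartesian index. The quantities of interest are
\begin{equation}
m_j=\vec e^{\,-}\cdot(F_1)_j,\qquad [S(\tau)v]_i=\vec e^{\,+}\cdot[H_1(\tau)]_i.
\label{read}
\end{equation}

A tensor $t$ with at least two legs becomes a matrix when its legs are split into two nonempty groups. Let $\|t\|$ be the largest spectral norm over all such splittings. For a single leg, let $\|t\|=\max_j|\vec t_j|$. In Appendix~\ref{app:cum} we deduce from Eq.~(\ref{poinc}) that
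\begin{equation}
\|F_n\|\le C^nn!,\qquad\|H_n(\tau)\|_2\le C^ne^{-\gamma\tau/2}.
\label{apriori}
\end{equation}

\subsection{Recurrence relations}

Any single-atom superoperator satisfies $O(1+\vec x\cdot\vs)=g_0(\vec x)+\vec g(\vec x)\cdot\vs$, with $g_0$ and $\vec g$ of degree at most one. Define
\begin{equation}
\hat O_j=[\vec g(\vec x_j)-g_0(\vec x_j)\vec x_j]\cdot\nabla_j,\quad O_j[F]=g_0(\vec x_j)+\hat O_jF.
\end{equation}
Since $\Pi$ has degree one in $\vec x_j$, we have $O_j\Pi=[g_0(\vec x_j)+\hat O_j]\Pi$. For $B^\pm$, the function $g_0$ vanishes and $\vec g$ is linear. For $A^\pm$, the constant term of $A_i^\pm[F]$ is $\la\s_i^\pm\ra$.

From now on, $L_j$ and $M_j$ are evaluated at $\Lambda_j$, which absorbs these constant terms. With $\tilde A_i^s[F]=A_i^s[F]-\la\s_i^s\ra$, the stationarity condition $\la L\Pi\ra/Z=0$ becomes
\begin{equation}
0=\sum_jL_j[F]+\sum_{i\ne j,s}T_{ij}^s\big(\tilde A_i^s[F]\,\hat B_j^sF+\hat A_i^s\hat B_j^sF\big).
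\label{eqF}
\end{equation}
The product $ZH$ evolves under the same differential operator that annihilates $Z$. The terms proportional to $H$ then cancel by Eq.~(\ref{eqF}), which leaves
\begin{align}
\partial_\tau H=\sum_j\hat L_jH+\sum_{i\ne j,s}T_{ij}^s\big(&\tilde A_i^s[F]\,\hat B_j^sH+\hat A_i^s\hat B_j^sH\nonumber\\
&+(\hat A_i^sH)\,\hat B_j^sF\big),
\label{eqH}
\end{align}
with $H(0)=\sum_jv_j\tilde A_j^-[F]$.

Explicitly, $\hat L_j=\vec x_j\cdot M_j\nabla_j-(\vec x_j\cdot\vec\ell\,)\,\vec x_j\cdot\nabla_j$. The terms of degree $n$ in Eqs.~(\ref{eqF}) and (\ref{eqH}) hence read
\begin{subequations}
\label{rec}
\begin{align}
0&=\cM_nF_n+D_nF_{n-1}+V_n(F)+\vec\ell\,\delta_{n1},\label{recF}\\
\partial_\tau H_n&=\cM_nH_n+D_nH_{n-1}+V_n'(F,H),\label{recH}
\end{align}
\end{subequations}
where $V_n$ and $V_n'$ collect the terms containing $T$. The operator $\cM_n$ is the sum of $\oplus_jM_j$ over the $n$ legs, and $D_n$ stems from the second term of $\hat L_j$.

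Appendix~\ref{app:rules} bounds three operations on tensors: applying a matrix to a leg, tying two legs (multiplying by the Kronecker delta of their atomic indices), and dropping one of two tied legs. These rules and Eq.~(\ref{bloch}) give, in both tensor norms,
\begin{equation}
\|e^{\cM_nt}\|\le e^{-n\gamma t},\quad\|\cM_n^{-1}\|\le\frac1{n\gamma},\quad\|D_n\|\le Cn\gamma.
\label{free}
\end{equation}
Furthermore, $V_n$ is a sum of terms linear in $F_p$, with $|p-n|\le1$, and of terms bilinear in $F_p$ and $F_q$, with $|p+q-n|\le1$. For arbitrary symmetric tensors as arguments, their norms are at most
\begin{equation}
C\ve\gamma\,p^2\|F_p\|\quad\text{and}\quad C\ve\gamma\,pq\,\|F_p\|\|F_q\|.
\label{vertex}
\end{equation}

To see this, regard the part of degree $d$ of $A_i^s[F]$ as a tensor with $i$ as an additional leg. Its contribution from $g_0$ is diagonal in the atomic index and has bounded entries. The other contributions arise from $pF_p$, with $|p-d|\le1$, by tying one leg to such a diagonal tensor and dropping that leg. The same holds for $\hat B_j^sF$, whose leg $j$ is moreover tied to a leg contracted with $x$. We now apply $T^s$ to the leg $i$, tie the resulting leg to $j$, and drop both. In $\hat A_i^s\hat B_j^sF$, the same steps are performed on two legs of one tensor $p(p-1)F_p$. The final symmetrization does not increase the norm.

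The rules cover every step, provided that $T^s$ never acts on a tensor with a single leg, of which only the entries are bounded. This would be the case $d=0$, which is absent from $\tilde A_i^s[F]$. It is here that the resummation of tadpoles is needed.

The bounds (\ref{vertex}) also hold for $V_n'$, if the result and the factor $H$ are measured in $\|\cdot\|_2$. In that norm, $T^s$ may act on a single leg as well. In the same way, $H_n(0)$ consists of terms bounded by $Cp\|F_p\|$, with $|p-n|\le1$, and for $n=1$ of a bounded term independent of $F$.

\subsection{Estimate of the remainder}
\label{sec:rem}

We solve Eqs.~(\ref{rec}) in powers of $T$ at fixed $M_j$. The terms of order $k$, $F_n^{(k)}$ and $H_n^{(k)}$, are uniquely determined by induction on $k$ and $n$.

Through Eq.~(\ref{read}), these terms are the diagrams of Sec.~\ref{sec:comb} with $k$ lines. Indeed, replace $T$ by $\lambda T$ at fixed $N$. For small $\lambda$, the implicit function theorem provides a drive $\Omega(\lambda)$ whose local fields equal the given $\Lambda$. The exact $F$ and $H$ are then analytic in $\lambda$, and both constructions yield their Taylor coefficients.

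Consider the remainder $\Delta^{(k)}=F-\sum_{l<k}F^{(l)}$ at the actual coupling, and set
\begin{equation}
f_{n,k}=\ve^{-k}\max\big(\|F_n^{(k)}\|,\|\Delta_n^{(k)}\|\big),\qquad f_{0,k}=0.
\end{equation}
For $k\ge1$, we subtract from Eq.~(\ref{recF}) its orders below $k$. A linear term of $V_n$ leaves the same term evaluated at $\Delta^{(k-1)}$. A bilinear term $Q(F,F)$ leaves
\begin{equation}
Q(\Delta^{(k-1)},\Delta^{(0)})+\sum_{l=0}^{k-2}Q(F^{(l)},\Delta^{(k-1-l)}).
\label{split}
\end{equation}
The equation for $F^{(k)}$ has the same structure, with coefficients in place of remainders. We insert Eqs.~(\ref{free}) and (\ref{vertex}), and note that $pq/n\le\min(p,q)$ because $n\ge p+q-1$. This gives
\begin{align}
f_{n,k}\le C\Big[&f_{n-1,k}+n\!\!\sum_{|p-n|\le1}\!\!f_{p,k-1}\nonumber\\
&+\!\!\sum_{\substack{|p+q-n|\le1\\ l+l'=k-1}}\!\!\min(p,q)\,f_{p,l}f_{q,l'}\Big].
\label{ineq}
\end{align}

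We claim that, for a numerical constant $C_1$,
\begin{equation}
f_{n,k}\le C_1^w\,w!,\qquad w=n+2k.
\label{fbound}
\end{equation}
For $k=0$ this follows from Eq.~(\ref{apriori}), since $\Delta^{(0)}=F$, and from $\|F_n^{(0)}\|\le C^n$, which is implied by Eq.~(\ref{free}).

For $k\ge1$ we use induction on $w$. The first two terms in the bracket of Eq.~(\ref{ineq}) add up to at most $4C_1^{w-1}w!$. In the last term, put $w'=p+2l$, $w''=q+2l'$ and $\mu=\min(w',w'')$. Then $w'+w''\le w-1$, and $\binom{w'+w''}{\mu}\ge2^\mu$ gives $w'!\,w''!\le2^{-\mu}(w-1)!$. For given $p+q$ and $w'$ there are at most $\mu$ summands, each with $\min(p,q)\le\mu$. As $p+q$ takes three values and $\sum_\mu\mu^22^{-\mu}=6$, the last term is at most $36\,C_1^{w-1}(w-1)!$. The induction closes if $C_1\ge40C$.

For $H$, define $h_{n,k}$ like $f_{n,k}$, but with the norm $\sup_\tau e^{\gamma\tau/2}\|H_n(\tau)\|_2$. In this norm, the solution of Eq.~(\ref{recH}) is bounded by its initial value plus $2/(n\gamma)$ times its source. Using Eq.~(\ref{split}) again, we obtain the inequality (\ref{ineq}) with $h$ in place of $f$, except that $f_{p,l}$ is kept in the last term. The initial value adds $Cn\sum_{|p-n|\le1}f_{p,k}$. The case $k=0$ follows from Eqs.~(\ref{apriori}) and (\ref{free}) as before. The same induction, with $w$ and $w''$ increased by two, yields
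\begin{equation}
h_{n,k}\le C_2^{w+2}\,(w+2)!
\label{hbound}
\end{equation}
for a sufficiently large numerical constant $C_2\ge C_1$.

We finally set $n=1$ and $k=K+1$. Since $v$ was an arbitrary unit vector and $(2K+5)!\le C^{K+1}(2K)!$, statement (B) follows.

\subsection{Determination of the local fields}

The coefficients $F^{(k)}$ and $H^{(k)}$ obey a recursion that does not involve the remainders. Their bounds therefore hold for any choice $\tilde\Lambda$ of local fields. In particular, $m^{[K]}$ is bounded and continuous, and Eq.~(\ref{closed}) has a solution by Brouwer's fixed point theorem.

By the same theorem, for any $\tilde\Lambda$ there is a drive $\Omega'$ with $\Omega'=\tilde\Lambda-2iT^\dagger m(\Omega')$. Its exact local fields are $\tilde\Lambda$. Equation (\ref{lip}) shows that $y=\|m(\Omega')-m(\Omega)\|_2$ satisfies $y\le2\sqrt3\,(\|\tilde\Lambda-\Lambda\|_2/\gamma+2\ve y)$, whence $y\le5\|\tilde\Lambda-\Lambda\|_2/\gamma$. Applying Eq.~(\ref{maina}) to the drive $\Omega'$, we find
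\begin{equation}
\|m^{[K]}(\tilde\Lambda)-m\|_2\le\sqrt NE_K+5\|\tilde\Lambda-\Lambda\|_2/\gamma.
\label{step}
\end{equation}
The right-hand side of Eq.~(\ref{closed}) thus lies within $2\ve\gamma\sqrt NE_K+\|\tilde\Lambda-\Lambda\|_2/4$ of $\Lambda$. Every solution satisfies
\begin{equation}
\|\tilde\Lambda-\Lambda\|_2\le3\ve\gamma\sqrt NE_K,
\label{ball}
\end{equation}
and iterating Eq.~(\ref{closed}) from any starting point reaches this accuracy at a geometric rate. Equations (\ref{step}) and (\ref{ball}) prove Eq.~(\ref{rms}).

The coefficients $H^{(k)}$ are analytic in the $M_j$. If each $M_j$ is shifted by a complex matrix of norm at most $\gamma/4$, Eq.~(\ref{bloch}) holds with the rate $3\gamma/4$, and the bounds on the coefficients persist with larger constants. We choose $C_0$ to cover this case. The term of order $k$ in $S^{[K]}$ is then at most $C(C_0\ve)^k(2k)!\,e^{-\gamma\tau/2}$, and for $K\le K_*$ the sum is at most $Ce^{-\gamma\tau/2}$. Cauchy's inequality, applied along the segment from $\Lambda$ to $\tilde\Lambda$, gives
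\begin{equation*}
\|S^{[K]}(\tau;\tilde\Lambda)-S^{[K]}(\tau;\Lambda)\|\le\frac C\gamma\,e^{-\gamma\tau/2}\max_j|\tilde\Lambda_j-\Lambda_j|.
\end{equation*}
With Eqs.~(\ref{ball}) and (\ref{mainb}), this proves Eq.~(\ref{closedS}) and completes statement (C).

\section{Applications}
\label{sec:appl}

\subsection{Lowest orders}

Let $\vec z_j=-M_j^{-1}\vec\ell$ be the Bloch vector of a single atom in the field $\Lambda_j$. Then $F^{(0)}=\sum_j\ln(1+\vec x_j\cdot\vec z_j)$ contains no mixed terms, so that $F_1^{(1)}=0$ and $m_j^{[1]}=\vec e^{\,-}\cdot\vec z_j$. For $K=1$, Eqs.~(\ref{closed}) are therefore the semiclassical equations of saturable coupled dipoles (cf.~Ref.~\cite{lee}). By Eq.~(\ref{rms}), their root-mean-square error is $O(\ve^2)$, uniformly in $N$ and in the saturation.

To write down the first correction, define $3\times3$ matrices $\beta^s$ by $B^s\vs=\beta^s\vs$. With $\rho_j$ also evaluated at $\Lambda_j$, let $\vec q_j^{\,s}={\rm Tr}[\rho_jA^s\vs]-(\vec e^{\,s}\cdot\vec z_j)\vec z_j$. Solving Eq.~(\ref{recF}) for $F_2^{(1)}$ and then for $F_1^{(2)}$, we obtain
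\begin{align}
m_j^{[2]}=m_j^{[1]}&-\sum_{i,s,s'}T_{ij}^s\int_0^\infty\!dt\;\vec e^{\,-}\cdot M_j^{-1}\beta^se^{M_jt}\nonumber\\
&\times\Big[T_{ij}^{s'}\big(\vec e^{\,s}\cdot e^{M_it}\vec q_i^{\,s'}\big)\beta^{s'}\vec z_j\nonumber\\
&\quad+T_{ji}^{s'}\big(\vec e^{\,s}\cdot e^{M_it}\beta^{s'}\vec z_i\big)\vec q_j^{\,s'}\Big].
\end{align}
The first term in the bracket describes the response of atom $j$ to the fluctuating field of atom $i$. The second is recurrent: a fluctuation of atom $j$ is scattered by atom $i$ and returns.

For $K=4$, expanding the local fields restores all diagrams of fourth order. For three atoms, those proportional to $|T_{12}T_{23}|^2$ contain the ladder and crossed spectra of Ref.~\cite{sw}. Statement (B) shows that everything omitted from $S^{[4]}$ amounts to $O(\ve^5)$, however many atoms are present.

\subsection{Random cloud}
\label{sec:cloud}

Place $N\ge2$ atoms independently and uniformly in a ball of radius $R$. Up to a numerical factor, the resonant optical thickness is $b=N/(k_LR)^2$, and we assume $b\le1$. Since Eq.~(\ref{dip}) applies only in the far field, we remove every atom that has a neighbor closer than $r_0=RN^{-2/5}$. On average this affects a fraction of at most $N^{-1/5}$ of the atoms, and $k_Lr_0\ge N^{1/10}$.

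The optical thickness is known to govern the spectrum of such matrices \cite{skipetrov,viggiano,rusconi}. For the norm, Appendix~\ref{app:rand} gives
\begin{equation}
\la\ve^2\ra_{\rm conf}\le C\,b\ln N,
\label{normT}
\end{equation}
where the average is over positions. By Markov's inequality, condition (\ref{cond}) fails with probability at most $Cb\ln N$. Statements (A)--(C) thus apply up to $b\sim1/\ln N$, as compared with $b\sim1/N$ for a condition on $\sum_j|T_{ij}|$.

Suppose now that $b(\ln N)^5\to0$ as $N\to\infty$, and fix any $p>0$. With probability tending to one, $K=\lceil(p+1)\ln N\rceil$ is below $K_*$. By Eqs.~(\ref{rms})--(\ref{geom}), the errors of $I_{\rm el}$ and of $\gamma I_{\rm inel}$ are then at most $CNE_K=O(N^{-p})$. In this regime the closed single-atom theory reproduces the master equation, in every direction and at every frequency, to any inverse power of $N$.

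\section{Discussion and conclusion}
\label{sec:concl}

We have bounded the difference between the light scattered by $N$ saturated atoms and its expansion in single-atom responses, at every order and independently of $N$ and of the laser intensity. This turns the term-by-term agreement of Refs.~\cite{sw,binninger} into a controlled approximation. The bound requires neither an average over positions nor the neglect of recurrent scattering. It therefore applies to ordered arrays obeying Eq.~(\ref{cond}) and to single speckle patterns. It also survives averaging over configurations that obey Eq.~(\ref{cond}), and hence applies to their CBS signal.

The result has the following limits. We have shown that the series is asymptotic uniformly in $N$, not that it converges. The errors are absolute, and $C_0$ is large, so that the bounds establish a scaling rather than useful error bars. The spectrum at the self-consistent fields, Eq.~(\ref{closedS}), carries a factor $\ve\sqrt N$, which has to be compensated by a higher order. Finally, optically thick clouds are not covered, and we have not proven that ladder and crossed diagrams dominate the average. For thick clouds, the transport equations of Ref.~\cite{binninger} remain without an error estimate. A first step in that direction would be to remove the logarithm from Eq.~(\ref{normT}).

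\appendix

\section{Relaxation estimate}
\label{app:relax}

We follow the strategy of Bakry and \'Emery \cite{bakry}, in which a gradient is commuted through the generator; see Refs.~\cite{carlen,wirth} for quantum versions. The additional ingredient is to keep derivatives of all orders. This allows right multiplications to be expressed as left multiplications. In this appendix, $L_j$ and $M_j$ refer to the actual drive $\Omega_j$.

Attach to each atom an auxiliary space with basis $|0\ra,\ldots,|3\ra$, and form the column of operators $\Psi(X)=\sum_\alpha\partial_\alpha X\otimes|\alpha\ra$. For one atom, with $a,b=1,2,3$, define
\begin{gather*}
P=\sum_a|a\ra\la a|,\qquad u=\sum_a\s^a|0\ra\la a|,\\
c^\pm=\sum_ae_a^\pm|a\ra\Big(\la0|-\sum_b\s^b\la b|\Big).
\end{gather*}
Let $J^\pm$ annihilate $|0\ra$ and act on the other three components as $\vec y\mapsto i\vec e^{\,\pm}\times\vec y$. Then $(J^+)^\dagger=J^-$, $\|J^\pm\|=1/\sqrt2$, $\|c^\pm\|=\sqrt2$, $\|u\|=\sqrt3$ and $\|u+P\|=2$.

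A superoperator $O$ can be applied either to each entry of $\Psi(X)$ or to $X$. Both results are left multiplications of the column,
\begin{equation*}
O\Psi(X)=O'\Psi(X),\qquad\Psi(OX)=(O'+O'')\Psi(X).
\end{equation*}
The identity $(\vec e\cdot\vs)(\vec y\cdot\vs)=\vec e\cdot\vec y+i(\vec e\times\vec y)\cdot\vs$ gives
\begin{equation*}
\begin{array}{c|cc}
O&O'&O''\\ \hline
A^+&\s^+&c^++J^+-\s^+P\\
A^-&\ \s^--2uJ^-\ &\ c^--J^--\s^-P\\
B^\pm&\mp2uJ^\mp&\mp2J^\mp
\end{array}
\end{equation*}
Moreover, $\Psi(L_jX)=L_j\Psi(X)+M_j^T\Psi(X)$, where $M_j^T$ acts on the range of $P_j$. Operations on different atoms commute. Hence $\Psi(LX)=L\Psi(X)+Y\Psi(X)$, with
\begin{equation*}
Y=\sum_jM_j^T+\sum_{i\ne j,s}T_{ij}^s\big[A_i^{s\prime}B_j^{s\prime\prime}+A_i^{s\prime\prime}(B_j^{s\prime}+B_j^{s\prime\prime})\big].
\end{equation*}

The first product in the bracket contains
\begin{equation*}
2\sum_{i\ne j}\big(T_{ij}^*\s_i^-J_j^+-T_{ij}\s_i^+J_j^-\big).
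\end{equation*}
This operator describes precession in the field of the other atoms. It may be large, but it is anti-Hermitian and drops out of $Y+Y^\dagger$.

Three sums remain. Each has the form $\sum_{i\ne j}t_{ij}\xi_i\eta_j$, with $\|t\|=\|T\|$, $\xi=P\xi$ and $\eta=\eta P$. One has $\xi=J^+$ and $\eta=-4uJ^-$, so that $\|\xi\|\|\eta\|\le2\sqrt3$. The other two have $\xi=A^{s\prime\prime}$ and $\eta=B^{s\prime}+B^{s\prime\prime}$, so that $\|\xi\|\|\eta\|\le(1+3/\sqrt2)\,2\sqrt2$. For any vector $\psi$,
\begin{equation*}
\Big|\sum_{ij}t_{ij}\la\xi_i^\dagger\psi|\eta_j\psi\ra\Big|\le\|T\|\|\xi\|\|\eta\|\sum_j\|P_j\psi\|^2.
\end{equation*}
As $2\sqrt3+12+4\sqrt2<22$, we conclude that
\begin{equation}
Y+Y^\dagger\le-2\kappa\sum_jP_j.
\label{Y}
\end{equation}

The row and the column $\alpha=0$ of $Y$ vanish. Let $\Psi_t$ be $\Psi(X_t)$ without this entry. Then $\dot\Psi_t=L\Psi_t+Y\Psi_t$ and $\Psi_t^\dagger\Psi_t=\cD(X_t)$, and $\sum_jP_j\ge1$ on the remaining entries. Direct evaluation gives
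\begin{align}
&L(X^\dagger X)-(LX)^\dagger X-X^\dagger LX\nonumber\\
&\qquad=\sum_{ij}\Gamma_{ij}[\s_i^-,X]^\dagger[\s_j^-,X]\ge0.
\label{carre}
\end{align}
We apply this to each entry of $\Psi_{t'}$. Since $e^{L(t-t')}$ preserves positivity, Eq.~(\ref{Y}) yields
\begin{equation*}
\frac{d}{dt'}\,e^{L(t-t')}\cD(X_{t'})\le-2\kappa\,e^{L(t-t')}\cD(X_{t'}).
\end{equation*}
Integration from $0$ to $t$ proves Eq.~(\ref{grad}).

Applied to an eigenoperator of $L$, Eq.~(\ref{grad}) gives the bound on the eigenvalues in (A). It also shows that every $X_t$ approaches a multiple of the identity. This multiple equals the average of $X$ in any stationary state, which is therefore unique.

From $\|2uJ^\pm\|^2\le6$ we have
\begin{equation}
\sum_j[\s_j^\pm,X]^\dagger[\s_j^\pm,X]\le6\,\cD(X).
\label{comm}
\end{equation}
The stationary average of Eq.~(\ref{carre}), evaluated for $X_t$, is $-d\la X_t^\dagger X_t\ra/dt$. Integrating from $t$ to infinity, we get
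\begin{equation*}
\|X_t-\la X\ra\|_\rho^2\le\frac{6\|\Gamma\|}{2\kappa}\,e^{-2\kappa t}\la\cD(X)\ra.
\end{equation*}
The prefactor is at most $12(1+\ve)<16$, which proves Eq.~(\ref{poinc}).

A change $d\Omega$ of the drive changes $\la X\ra$ by $\int_0^\infty dt\,\la(dL)X_t\ra$. By Eqs.~(\ref{comm}) and (\ref{grad}), the modulus of this is at most $\sqrt6\,\|d\Omega\|_2\la\cD(X)\ra^{1/2}/\kappa$. For $X=\sum_jv_j\s_j^-$ with $\|v\|_2=1$ we have $\cD(X)=1/2$, and Eq.~(\ref{lip}) follows.

\section{Rules for tensor norms}
\label{app:rules}

The following rules are in the spirit of the operator-norm bounds on graph sums of Ref.~\cite{mingo}.

(i) Applying a matrix to one leg multiplies $\|t\|_2$ by at most its spectral norm. The same holds for $\|t\|$ if $t$ has at least two legs, or if the matrix is diagonal in the atomic index. This is immediate from the definitions.

(ii) Tying two legs of one tensor increases neither norm. Indeed, $\delta_{ij}$ is the average of $\zeta_i\zeta_j^*$ over independent random phase factors $\zeta_j$, and (i) applies. One of two tied legs may then be dropped, by fixing its Cartesian index and summing over its atomic index. This selects a submatrix, so again neither norm increases.

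(iii) Tying a leg of $t$ to a leg of another tensor $t'$ gives a tensor $t''$ with
\begin{equation*}
\|t''\|\le9\|t\|\|t'\|,\qquad\|t''\|_2\le9\|t\|\|t'\|_2.
\end{equation*}
To prove this, fix the Cartesian indices of the two tied legs, which accounts for the factor $9$. Let $t_j$ and $t'_j$ be the slices with the tied leg on atom $j$. Then $\|t_j\|_2\le\|t\|$, which gives the second bound.

For the first, split the legs of $t''$ into inputs and outputs. If the tied legs lie on opposite sides, the matrix is block diagonal, with blocks $t_j\otimes t_j'$ of norm at most $\|t\|\|t'\|$. If both are inputs, one of the tensors, say $t$, has an output leg. The matrix is then the product of $t\otimes\openone$, with the tied leg among the inputs of $t$, and the block-diagonal matrix $\oplus_j(\openone\otimes t_j')$. Its norm is again at most $\|t\|\|t'\|$. The case of two outputs follows by transposition.

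\section{Bounds on the cumulants}
\label{app:cum}

\subsection{Centered polynomials}

Let $W(x)=\Pi(x)/Z(x)=\sum_nW_n\cdot x^{\otimes n}$, with symmetric $W_n$. The entries of $W_n$ are Hermitian operators, $W_0=\openone$, and $\la W_n\ra=0$ for $n\ge1$. We show that, for $n\ge1$ and every symmetric tensor $U$,
\begin{equation}
\|e^{Lt}(U\cdot W_n)\|_\rho\le6^ne^{-\kappa t}\|U\|_2.
\label{wick}
\end{equation}
The proof iterates Eq.~(\ref{poinc}), as in classical higher-order concentration estimates \cite{adamczak}.

From the product form of $\Pi$,
\begin{equation*}
\partial_\alpha W(x)=\prod_{j:\,\alpha_j\ne0}\big[x_j^{\alpha_j}(1+\vec x_j\cdot\vs_j)^{-1}\big]\,W(x).
\end{equation*}
Expand the inverses as geometric series. Each term of degree $d$ in the prefactor is a unitary operator times a monomial $x_{\mu_1}\cdots x_{\mu_d}$. We order the list $\mu$ of its indices by atom, with $(j,\alpha_j)$ first for each atom. Different terms then have different lists, and $\mu$ determines $\alpha$. If $\alpha$ has $r$ nonzero entries, the number of its lists is $\binom{d-1}{r-1}3^{d-r}\le4^{d-1}$.

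Thus $\partial_\alpha(U\cdot W_n)$ is a sum of terms $U_\mu\cdot W_{n-d}$, each multiplied from the left by a unitary, where $U_\mu$ is $U$ with $d$ indices fixed. Such unitaries do not change $\|\cdot\|_\rho$, and $\sum_\mu\|U_\mu\|_2^2\le\|U\|_2^2$ for each $d$. Assume Eq.~(\ref{wick}) at $t=0$ for all lower degrees; for degree zero this is trivial. The Cauchy--Schwarz inequality for the sum over $\mu$ and the triangle inequality for the sum over $d$ give
\begin{equation*}
\la\cD(U\cdot W_n)\ra^{1/2}\le\sum_{d=1}^n2^{d-1}6^{n-d}\|U\|_2\le\frac{6^n}{4}\|U\|_2.
\end{equation*}
Equation (\ref{poinc}) now yields Eq.~(\ref{wick}).

Since $U\cdot H_n(\tau)=\la e^{L\tau}(U\cdot W_n)\,\delta\s_v\ra$ and $\|\delta\s_v\|_\rho\le2\sqrt2$, the bound on $H_n$ in Eq.~(\ref{apriori}) follows.

\subsection{Distinct atoms}

Let $G(x,y)=\la W(x)W(y)\ra$. The series $G-1$ contains only terms of degrees $p,q\ge1$ in $x$ and $y$. By Eq.~(\ref{wick}), their coefficient matrices have spectral norm at most $6^{p+q}$. The sum of the norms of the coefficients, weighted by $18^{-p-q}$, is a submultiplicative norm on power series. It is at most $1/4$ for $G-1$, and hence less than $1$ for $\ln G$. The coefficients of $\ln G$ therefore have norm at most $18^{p+q}$.

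If $x$ is supported on a set $I$ of atoms and $y$ on its complement, then $\Pi(x)\Pi(y)=\Pi(x+y)$, so that
\begin{equation*}
\ln G(x,y)=F(x+y)-F(x)-F(y).
\end{equation*}
Let $\chi_n=n!F_n$, and let $\tilde\chi_n$ be its restriction to $n$ distinct atoms. For $p+q=n$, the submatrix of $\tilde\chi_n$ with $p$ atoms in $I$ and $q$ outside thus has norm at most $p!\,q!\,18^n$. The average of these submatrices over all $I$ is $2^{-n}\tilde\chi_n$. Consequently,
\begin{equation}
\|\tilde\chi_n\|\le36^nn!,
\label{distinct}
\end{equation}
which is trivial for $n=1$.

\subsection{Coinciding atoms}

The $n$th derivatives of $Z$ at $x=0$ vanish unless the $n$ atoms are distinct. In that case they equal $\sum_\pi\prod_{p\in\pi}\tilde\chi_p$, where $\pi$ runs over the partitions of the $n$ legs and $\tilde\chi_p$ carries the legs in the part $p$.

By M\"obius inversion, the indicator of distinctness is $\sum_{\pi'}\omega(\pi')\delta_{\pi'}$. Here $\delta_{\pi'}$ ties all legs within each part of $\pi'$, and $\omega(\pi')=\prod_{p\in\pi'}(-1)^{|p|-1}(|p|-1)!$. Each term of the resulting double sum factorizes over the sets of legs which $\pi$ and $\pi'$ jointly connect. Taking the logarithm retains the terms that connect all legs:
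\begin{equation*}
\chi_n=\sum_{(\pi,\pi')\ {\rm connected}}\omega(\pi')\,\delta_{\pi'}\prod_{p\in\pi}\tilde\chi_p.
\end{equation*}

A connected term is built by fewer than $n$ applications of rule (iii), followed by rule (ii). Furthermore, $\sum_{\pi'}|\omega(\pi')|=n!$ and $\sum_\pi\prod_{p\in\pi}|p|!\le2^nn!$. With Eq.~(\ref{distinct}) we obtain $\|\chi_n\|\le648^n(n!)^2$, which is the bound on $F_n$ in Eq.~(\ref{apriori}).

\section{Norm of the random coupling matrix}
\label{app:rand}

Let $t({\bf r})$ be the coupling (\ref{dip}) for $r_0\le r\le2R$, and zero otherwise. The matrix $T$ is a submatrix of $\bar T_{ij}=t({\bf r}_i-{\bf r}_j)$, formed from all $N$ independent positions, so it suffices to bound $\bar T$. We write $\mathbb E$ for averages and $\varrho=3N/(4\pi R^3)$ for the density.

Consider first the operator $\mathcal T$ with kernel $t({\bf r}-{\bf r}')$ on the ball, with measure $\varrho\,d^3r$. Its norm is at most $\varrho$ times the supremum of the Fourier transform of $t$, whose modulus is
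\begin{equation*}
\frac{3\gamma}{2k_L}\Big|\int_{r_0}^{2R}\!r\,dr\!\int\!d^2\hat{\bf r}\,[1-(\hat{\bf d}\cdot\hat{\bf r})^2]\,e^{-i(k_L+{\bf q}\cdot\hat{\bf r})r}\Big|.
\end{equation*}
For $q\le k_L/2$, integration by parts bounds the radial integral by $CR/k_L$. For $q>k_L/2$, integration by parts in $\hat{\bf q}\cdot\hat{\bf r}$ bounds the angular integral by $C/(qr)$. Both cases give $\|\mathcal T\|\le C\gamma\varrho R/k_L^2\le C\gamma b$.

Next, we have
\begin{equation}
\int\varrho\,|t|^2d^3r\le C\gamma^2b,\qquad|t|^2\le C\gamma^2bN^{-1/5}.
\label{rows}
\end{equation}
A sum $X$ of independent variables in $[0,a]$ obeys $\mathbb Ee^{X/a}\le e^{(e-1)\mathbb EX/a}$. We apply this to each row of $\bar T$ at fixed ${\bf r}_i$ and sum over the rows. Jensen's inequality then gives
\begin{equation}
\mathbb E\max_i\sum_j|\bar T_{ij}|^2\le C\gamma^2b\Big(1+\frac{\ln N}{N^{1/5}}\Big)\le C\gamma^2b.
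\label{maxrow}
\end{equation}

We also use Rudelson's argument \cite{rudelson}. For at most $N$ independent, bounded random vectors $y_i$ in a Hilbert space, the sum $\Sigma=\sum_iy_iy_i^\dagger$ satisfies
\begin{equation}
\mathbb E\|\Sigma\|\le2\|\mathbb E\Sigma\|+8\ln(2N)\,\mathbb E\max_i\|y_i\|^2.
\label{rud}
\end{equation}
Indeed, symmetrization with independent random signs $\epsilon_i$ gives $\mathbb E\|\Sigma-\mathbb E\Sigma\|\le2\mathbb E\|\sum_i\epsilon_iy_iy_i^\dagger\|$. For fixed Hermitian matrices $X_i$ of dimension at most $N$, one has $\mathbb E\|\sum_i\epsilon_iX_i\|\le[2\ln(2N)\|\sum_iX_i^2\|]^{1/2}$ \cite{tropp}. Applying this on the span of the $y_i$, we find
\begin{equation*}
\mathbb E\|\Sigma\|\le\|\mathbb E\Sigma\|+\big[8\ln(2N)\,\mathbb E\max_i\|y_i\|^2\;\mathbb E\|\Sigma\|\big]^{1/2},
\end{equation*}
which implies Eq.~(\ref{rud}).

Since $\bar T$ has zero diagonal, it is four times the average, over all sets $I$ of atoms, of its submatrix $\bar T_I$ with rows in $I$ and columns outside $I$. It thus suffices to bound $\mathbb E\|\bar T_I\|^2$. For fixed positions outside $I$, the rows of $\bar T_I$ are independent. The sum of their second-moment matrices is bounded by the Gram matrix of the functions $\phi_j=t(\,\cdot-{\bf r}_j)$, $j\notin I$, on the ball. Equations (\ref{rud}) and (\ref{maxrow}) give
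\begin{equation*}
\mathbb E\|\bar T_I\|^2\le2\,\mathbb E\Big\|\sum_{j\notin I}\phi_j\phi_j^\dagger\Big\|+C\gamma^2b\ln N.
\end{equation*}
The $\phi_j$ are independent as well, with $\sum_j\mathbb E\phi_j\phi_j^\dagger\le\mathcal T\mathcal T^\dagger$ and, by Eq.~(\ref{rows}), $\|\phi_j\|^2\le C\gamma^2b$. A second application of Eq.~(\ref{rud}) yields $\mathbb E\|\bar T_I\|^2\le C\gamma^2(b^2+b\ln N)$, and hence Eq.~(\ref{normT}).

\end{document}
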